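\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\uP}{\underline P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Moments and cumulants of set partition statistics]{Sharp closed expressions for moments and cumulants of set partition statistics}
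\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern, Diaconis, Kane and Rhoades showed that the sum of a pattern statistic over the set partitions of $[n]$ is a combination of shifted Bell numbers with polynomial coefficients, and they bounded the shifts and the degrees. We determine exactly which combinations occur for statistics of each degree. We find a large subalgebra of statistics for which negative shifts never occur, which proves their conjecture on the moments of the number of crossings. We also prove their conjectured generating function for the dimension exponent. Finally, the closed expressions for the moments of any statistic are shown to come from cumulants whose degrees obey a sharp bound. This gives a central limit theorem extending that of F\'eray for arc patterns.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi(n)$ be the set of partitions of $[n]=\{1,\dots,n\}$, so that $|\Pi(n)|$ is the Bell number $B_n$. Chern, Diaconis, Kane and Rhoades \cite{CDKR} proved that every statistic defined by counting patterns has moments which are finite combinations of terms $n^aB_{n+j}$. For the number $cr(\lambda)$ of crossings,
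\begin{align*}
\sum_{\lambda\in\Pi(n)}cr(\lambda)&=\tfrac14\big(-5B_{n+2}+(2n+9)B_{n+1}+(2n+1)B_n\big),\\
\sum_{\lambda\in\Pi(n)}cr(\lambda)^2&=\tfrac1{144}\big(225B_{n+4}-(180n+814)B_{n+3}+(36n^2+156n+489)B_{n+2}\\
&\qquad\qquad+(72n^2+72n-260)B_{n+1}+(36n^2+24n-23)B_n\big).
\end{align*}
Which terms can really appear in such formulae? For the $k$th moment of $cr$, the bounds of \cite{CDKR} leave room for $B_{n-1},\dots,B_{n-k}$, and it is conjectured there that these never appear.

The two formulae are also related to each other. Replace $B_{n+j}$ by $u^j$ and subtract the square of the first from the second. Every term of total degree four cancels, leaving
\begin{equation}\label{eq:K2cr}
\tfrac1{72}\big(-2u^3+(6n-75)u^2-(144n+211)u-6n-16\big).
\end{equation}

This paper gives the optimal form of the main theorem of \cite{CDKR}: a necessary and sufficient condition for an expression to be the sum of a statistic of given degree. It proves the conjecture on negative shifts for a whole algebra of statistics. It also shows that the cancellation in \eqref{eq:K2cr} takes place for every statistic and in every order.

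Section \ref{sec:results} contains the definitions and the three main theorems. Section \ref{sec:background} discusses earlier work and states the consequences for limit laws and for the two exponents of super-character theory. Section \ref{sec:comp} gives a formula which reads the closed expression off the pattern. The proofs are in Sections \ref{sec:proofs1}--\ref{sec:proofs3}, and Section \ref{sec:data} compares the results with the data of \cite{CDKR}.

\section{Statement of the main results}\label{sec:results}

An \emph{arc} of $\lambda\in\Pi(n)$ is a pair $(i,j)$ such that $j$ is the next element after $i$ in its block. Write $(u)_j=u(u-1)\cdots(u-j+1)$. The following notions are those of \cite{CDKR}, except for the weight and the heights.

\begin{definition}\
\begin{enumerate}
\item[$(i)$] A \emph{pattern} $\uP=(P,\bF,\bL,\bA,\bC)$ of length $k\ge0$ consists of a partition $P$ of $[k]$, sets $\bF,\bL\subset[k]$ and sets $\bA,\bC\subset[k]^2$. An \emph{occurrence} in $\lambda$ is a sequence $x_1<\dots<x_k$ on which $\lambda$ induces $P$, such that $x_i$ is first in its block for $i\in\bF$, $x_i$ is last in its block for $i\in\bL$, $(x_i,x_j)$ is an arc for $(i,j)\in\bA$, and $|x_i-x_j|=1$ for $(i,j)\in\bC$. The empty pattern has one occurrence. We discard patterns which never occur, so we may assume that $\bC$ consists of pairs $(i,i+1)$.

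\item[$(ii)$] A \emph{simple statistic} is the sum of a polynomial $Q(x_1,\dots,x_k,n)$ over the occurrences of $\uP$. Its \emph{degree} is $k+\deg Q$. Its \emph{weight} is $\comp(\uP)+\deg Q$, where $\comp(\uP)$ is the number of classes of the equivalence relation generated by $P$ and $\bC$.

\item[$(iii)$] A \emph{statistic} is a rational linear combination of simple statistics. It has degree at most $N$, or weight at most $D$, if these can be chosen with that property.

\item[$(iv)$] For $0\le i\le k$, \emph{gap} $i$ lies between $x_i$ and $x_{i+1}$, where $x_0=0$ and $x_{k+1}=n+1$. It is \emph{closed} if $(i,i+1)\in\bC$ and \emph{open} otherwise. A block of $P$ is \emph{barred} from gap $i$ if it contains some $j\in\bF$ with $j>i$, some $j\in\bL$ with $j\le i$, or a pair $(j,j')\in\bA$ with $j\le i<j'$. The \emph{height} $c_i$ of gap $i$ is the number of blocks barred from it.
\end{enumerate}
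\end{definition}

A product of statistics is a statistic \cite[Theorem 2.2]{CDKR}. Put $M(f;n)=\sum_{\lambda\in\Pi(n)}f(\lambda)$.

\begin{definition}
Suppose that for all large $n$
\begin{equation}\label{eq:closed}
M(f;n)=\sum_{j\in\Z}Q_j(n)B_{n+j},
\end{equation}
a finite sum with $Q_j\in\Q[n]$. The \emph{symbol} of $f$ is $\sigma_f(n,u)=\sum_jQ_j(n)u^j$. The \emph{total degree} of $n^au^j$ is $a+j$.
\end{definition}

The symbol is unique, since $B_{n+1}/B_n\sim n/\log n$ \cite[Chapter 6]{dB}, so that the terms $n^aB_{n+j}$ have distinct orders of growth. When \eqref{eq:closed} is used for small $n$, terms with $Q_j(n)=0$ are omitted.

\medskip\noindent\textbf{Examples.}
\begin{enumerate}
\item \underline{Blocks}: The number $\ell(\lambda)$ of blocks has degree and weight one, and $\sigma_\ell=u-1$.
\item \underline{Blocks of size $i$}: Their number $X_i$ comes from a pattern of length $i$ but has weight one. Its symbol is $\binom ni u^{-i}$.
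\item \underline{Crossings and nestings}: The numbers $cr_k$ and $ne_k$ of sets of $k$ mutually crossing, or mutually nesting, arcs have weight at most $k$. The intertwining exponent is $cr=cr_2$.
\item \underline{Dimension exponent}: This is $d(\lambda)=\sum(j-i-1)$, summed over the arcs $(i,j)$. It has weight two, and $\sigma_d=-2u^2+(n+4)u$.
\end{enumerate}

For $f$ of degree $N$, the main theorem of \cite{CDKR} (Theorem 2.4 there) gives \eqref{eq:closed} with $|j|\le N$, with $\deg Q_j\le N-j$ for $j\ge0$, and with $\deg Q_j\le N-j-1$ for $j<0$. Our first theorem replaces these bounds by the exact answer.

\begin{theorem}\label{thm:range}
Let $N\ge1$.
\begin{enumerate}
\item $\sum_jQ_j(n)u^j$ is the symbol of a statistic of degree at most $N$ if and only if
\[
Q_j=0\ \text{ for }|j|>N,\qquad \deg Q_j\le\min(N,N-j),\qquad Q_{-N}(N-1)=0 .
\]
For every such statistic \eqref{eq:closed} holds for all $n\ge N-1$, and this range is best possible.
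\item If only patterns with $\bC=\emptyset$ are used, then \eqref{eq:closed} holds for all $n\ge0$. The series $\sum_nM(f;n)x^n/n!$ obtained from statistics of degree at most $N$ are then exactly the series
\[
p(x,e^x)\,e^{e^x-1}
\]
with $p$ a rational polynomial of degree at most $N$ in each variable.
\end{enumerate}
\end{theorem}

\begin{remark}
The symbols in (1) form a space of dimension $N(3N+5)/2$, whereas the earlier bounds allow $2N^2+2N+1$ coefficients. The earlier theorem is stated for all $n\ge1$, and this needs amending when $\bC\ne\emptyset$. The number of runs of $N$ consecutive integers in $[n]$ is a statistic of degree at most $N$. It equals $\max(n-N+1,0)$, so its symbol is $n-N+1$, and \eqref{eq:closed} fails at $n=N-2$.
\end{remark}

Thus negative shifts are unavoidable in general. They disappear for statistics which treat the two sides of each integer separately.

\begin{definition}
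Order the symbols $1^-<1^+<2^-<\dots<n^-<n^+$. The \emph{links} of $\lambda$ are the intervals $(i^+,j^-)$ for the arcs $(i,j)$, the intervals $(-\infty,j^-)$ for $j$ first in its block, and the intervals $(i^+,\infty)$ for $i$ last in its block. Each symbol is an end of exactly one link. The \emph{type} of a set of links is its isomorphism class under order-preserving relabelling of the finite ends.

A \emph{simple rook statistic} is the sum of a polynomial $Q(x_1,\dots,x_k,n)$ over all sets of links of a given type, where $x_1\le\dots\le x_k$ are the integers underlying the finite ends. A \emph{rook statistic} is a rational linear combination of these.
\end{definition}

When $\lambda$ is drawn as a rook placement on a staircase board, the links are the rooks together with the empty rows and columns. The statistics $\ell$, $d$, $cr_k$ and $ne_k$ are all rook statistics.

\begin{theorem}\label{thm:rook}
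The rook statistics form a subalgebra of the algebra of statistics. For a rook statistic, \eqref{eq:closed} holds for all $n\ge0$, and $Q_j=0$ for all $j<0$. The symbols of the rook statistics of weight at most $D$ are exactly the polynomials in $\Q[n,u]$ of total degree at most $D$.
\end{theorem}

In particular, no mixed moment of $\ell$, $d$ and the various $cr_k$ and $ne_k$ involves a negative shift. The case of the powers of $cr$ is the conjecture in \cite[Section 7.2]{CDKR}.

The third theorem treats all moments of an arbitrary statistic $f$ at once. Define $K_r\in\Q[n,u,u^{-1}]$ by
\begin{equation}\label{eq:defK}
\sum_{k\ge0}\sigma_{f^k}(n,u)\frac{t^k}{k!}=\exp\Big(\sum_{r\ge1}K_r(n,u)\frac{t^r}{r!}\Big).
\end{equation}
So $K_1=\sigma_f$ and $K_2=\sigma_{f^2}-\sigma_f^2$.

\begin{theorem}\label{thm:cumulant}
If $f$ has weight at most $D$, then $K_r$ has total degree at most
\[
r(D-1)+1 .
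\]
For each $D\ge1$ there is a statistic of weight $D$ which attains this bound for all $r$.
\end{theorem}

Consequently $\sigma_{f^k}$ has total degree at most $kD$, and its part of degree $kD$ is the $k$th power of the part of degree $D$ in $\sigma_f$.

\section{Set Partitions, Limit Theorems and Super-characters}\label{sec:background}

This section describes the earlier work on which we draw, and states two applications of the main theorems.

\subsection{Set partitions}
Before \cite{CDKR}, Kasraoui \cite{Kas} computed the means of a family of statistics which includes $cr$. Analogues of the main theorem of \cite{CDKR} were later found for matchings by Khare, Lorentz and Yan \cite{KLY} and for permutations by Dimitrov and Khare \cite{DK}. The distribution of $cr$ itself is governed by $q$-Charlier polynomials; see Biane \cite{Biane}, and Josuat-Verg\`es and Rubey \cite{JR} for an explicit formula.

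We work with Stam's model \cite{Stam}, in which a uniform partition arises from a random word over an alphabet of random size $m$. It is observed in \cite{CDKR2} that this yields closed expressions whenever the conditional mean is a Laurent polynomial in $m$. Here we also allow terms containing $(1-c/m)^n$, and this covers all statistics. The decomposition of an occurrence into gaps is adapted from \cite{CDKR}. The count of words for rook statistics is a form of the factorization theorem of Goldman, Joichi and White \cite{GJW}.

\subsection{Limit theorems}
Let $\lambda$ be uniform in $\Pi(n)$. Asymptotic normality of $d$, of $cr$ and of the number of levels was proved in \cite{CDKR2}. F\'eray \cite{Feray} extended it to the number of occurrences of any arc pattern, and found the variance up to logarithmic factors. In \cite[Section 1.4]{Feray} he raises the question of first, last and adjacency constraints and of polynomial weights, and names the variance bounds as an obstacle. The next theorem allows all of these.

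\begin{theorem}\label{thm:clt}
Let $f$ have weight at most $D$. Write the part of total degree $D$ in $K_1$ as $u^D\phi(n/u)$, and the part of total degree $2D-1$ in $K_2$ as $u^{2D-1}\psi(n/u)$. Put
\[
v(\alpha)=\psi(\alpha)+\frac{\big(D\phi(\alpha)-\alpha\phi'(\alpha)\big)^2}{\alpha+1}.
\]
\begin{enumerate}
\item If $v\ne0$, then $\Var f\sim(n/\log n)^{2D-1}v(\log n)$, and $(f-\E f)/\sqrt{\Var f}$ tends to the standard normal law, with all moments.
\item If $v=0$, then $\Var f\le n^{2D-2+o(1)}$.
\end{enumerate}
Case $(1)$ holds whenever some term of total degree $D$ in $\sigma_f$ involves $u$.
\end{theorem}

The last condition concerns only the mean of $f$, and it can be checked on the pattern.

\begin{corollary}\label{cor:patterns}
The number of occurrences of $\uP$ is asymptotically normal, with variance $n^{2\comp(\uP)-1+o(1)}$, provided that
\begin{enumerate}
\item[(a)] the multigraph on the blocks of $P$ with one edge for each pair in $\bC$ is a forest;
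\item[(b)] some open gap has height zero;
\item[(c)] $P$ has a block with two or more elements, or $\bF\cup\bL\ne\emptyset$.
\end{enumerate}
\end{corollary}

\begin{remark}
An arc pattern with at least one arc counts one pattern satisfying (a)--(c), plus patterns of smaller weight. So Theorem \ref{thm:clt} contains F\'eray's theorem and gives the asymptotic variance.

Neither (a) nor (b) can be dropped. The number of blocks whose two smallest elements are consecutive fails only (a), and it has a Poisson limit (Section \ref{sec:comp}). The number of pairs of consecutive singletons fails only (b), and its mean $(n-1)B_{n-2}/B_n$ tends to zero. We do not classify the limit laws in case (2), which also contains normal examples such as the number of levels.
\end{remark}

\subsection{Super-characters}
The super-character of the unitriangular group over $\mathbb F_q$ attached to $\lambda$ has dimension $q^{d(\lambda)}$ and squared norm $q^{cr(\lambda)}$; see \cite[Section 3.3]{CDKR}. For these two exponents we find the degrees of the individual coefficients.

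\begin{theorem}\label{thm:cr}
For all $k,n\ge0$,
\[
M(cr^k;n)=\sum_{j=0}^{2k}Q_{k,j}(n)B_{n+j},\qquad \deg Q_{k,j}=\min(k,2k-j).
\]
\end{theorem}

\begin{theorem}\label{thm:dim}
Write $M(d^k;n)=\sum_{j=0}^{2k}P_{k,j}(n)B_{n+j}$. Then
\begin{enumerate}
\item $\displaystyle\sum_{k\ge0}P_{k,0}(n)\frac{t^k}{k!}=\exp\big(n(e^t-1-t)\big)$;
\item $\deg P_{k,j}\le\min\big(2k-j,\lfloor(k+j)/2\rfloor\big)$, with equality if and only if $k\ne13j+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is conjectured in \cite[Section 7.1]{CDKR}. The upper bound in (2) is proved in \cite[Theorem 3.2]{CDKR}, where it is stated as an equality. The first two exceptions are $P_{1,0}=0$ and $P_{14,1}$.
\end{remark}

\section{Computational Results}\label{sec:comp}

In \cite{CDKR} the closed expressions are found by enumeration and linear algebra. They can also be written down directly.

Let $\uP$ have length $k$, with $\ell$ blocks and $s$ closed gaps. Let $O$ be the set of open gaps, and let $g_i=x_{i+1}-x_i-1$. The $x_j$ and $n$ are affine functions of $(g_i)_{i\in O}$. Hence any $Q$ is a linear combination of the products
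\begin{equation}\label{eq:basis}
\prod_{i\in O}\binom{g_i+b_i}{b_i},\qquad b_i\ge0,\quad b:=\sum_i b_i\le\deg Q .
\end{equation}
For each height $c$ of an open gap put
\begin{equation}\label{eq:coeffs}
\mu_c=\sum_{i\in O,\ c_i=c}(b_i+1),\qquad
a_{c,j}=\Res_{y=0}\frac{y^j}{\prod_{i\in O}(y+c_i-c)^{b_i+1}} .
\end{equation}

\begin{theorem}\label{thm:formula}
Let $f$ be the sum of \eqref{eq:basis} over the occurrences of $\uP$. Then $\sigma_f=\sum_c\sigma_{f,c}$, where
\begin{equation}\label{eq:formula}
\sigma_{f,c}(n,u)=(u)_{\ell-c}\sum_{j=0}^{\mu_c-1}a_{c,j}\binom{n+b-s}{j}u^{b-s-j}.
\end{equation}
For every $n\ge s$, \eqref{eq:closed} holds and $Q_i(n)=0$ whenever $n+i<0$.
\end{theorem}

The total degree of \eqref{eq:formula} is at most $\ell-s+b-c$. Since $\ell-s\le\comp(\uP)$, the total degree of a symbol is at most the weight.

\medskip\noindent\textbf{Examples.}
\begin{enumerate}
\item \underline{Crossings}: The heights are $0,1,2,1,0$. The terms $c=0,1,2$ give
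\[
\sigma_{cr}=\frac{u(u-1)}2\Big(\frac nu-\frac52\Big)+(n+u)+\frac14
=\frac{n(u+1)}2-\frac54u^2+\frac94u+\frac14,
\]
which is Kasraoui's formula.
\item \underline{A Poisson limit}: Let $Y$ count the blocks whose two smallest elements are consecutive. Then $\binom Yr$ counts a pattern with $\ell=s=r$ whose open gaps have heights $r,r-1,\dots,0$. Its symbol is $1/r!$ plus terms of negative total degree. Hence $\E\binom Yr\to1/r!$, and $Y$ tends to the Poisson law of mean one.
\end{enumerate}

\section{Proofs of Theorems \ref{thm:formula}, \ref{thm:range} and \ref{thm:rook}}\label{sec:proofs1}

A word $w\in[m]^n$ defines a partition of $[n]$ by equality of letters. Let $W_f(n,m)$ be the sum of $f$ over all such words. Two lemmas reduce the theorems to counting words.

\begin{lemma}\label{lem:dob}
Fix $n$. Suppose that $W_f(n,m)=\sum_c(m)_c\,p_c(m-c)$ for all $m\ge0$, a finite sum over $c\geq 0$ with polynomials $p_c$. Then $M(f;n)$ is obtained from $\sum_cp_c(u)$ by replacing each $u^i$ with $B_i$.
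\end{lemma}

\begin{proof}
A partition with $\ell$ blocks arises from $(m)_\ell$ words, and $\sum_m(m)_\ell/m!=e$. Therefore
\[
M(f;n)=\frac1e\sum_{m\ge0}\frac{W_f(n,m)}{m!}=\frac1e\sum_c\sum_{u\ge0}\frac{p_c(u)}{u!}.
\]
Now use Dobinski's formula $B_i=e^{-1}\sum_uu^i/u!$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $c_i$ and $b_i\ge0$ be integers indexed by a nonempty finite set $O$, and use the notation \eqref{eq:coeffs}. Let $n'$ be an integer with $E:=n'+|O|+b-1\ge0$. Then
\[
\sum_{\substack{g_i\ge0\\ \sum g_i=n'}}\ \prod_{i\in O}\binom{g_i+b_i}{b_i}(m-c_i)^{g_i}
=\sum_c\sum_{j=0}^{\mu_c-1}a_{c,j}\binom Ej(m-c)^{E-j}.
\]
\end{lemma}

\begin{proof}
The left side is the coefficient of $z^{-1}$ in the expansion at infinity of
\[
z^{n'-1}\prod_i\Big(1-\frac{m-c_i}z\Big)^{-b_i-1}=\frac{z^E}{\prod_i(z-m+c_i)^{b_i+1}} .
\]
This is the sum of the residues at the points $z=m-c$. Put $z=m-c+y$ and expand $z^E$ in powers of $y$.
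\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Fix positions $x_1<\dots<x_k$ which respect $\bC$. To build a word with an occurrence there, give distinct letters to the blocks of $P$, and then fill each gap avoiding the letters of the blocks barred from it. This can be done in $(m)_\ell\prod_{i\in O}(m-c_i)^{g_i}$ ways.

Apply Lemma \ref{lem:res} with $n'=n-k$ and $|O|=k+1-s$, so that $E=n+b-s$. Since $(m)_\ell=(m)_c(m-c)_{\ell-c}$, we get for $n\ge s$
\begin{equation}\label{eq:words}
W_f(n,m)=\sum_c(m)_c\,\big[u^n\sigma_{f,c}(n,u)\big]_{u=m-c}.
\end{equation}
For each $n\ge s$ the expression in brackets is a polynomial in $u$, because $\binom Ej=0$ for $j>E$. This gives the vanishing of $Q_i(n)$, and Lemma \ref{lem:dob} gives \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
For necessity, consider \eqref{eq:formula} with $k+b\le N$. Each index $j$ satisfies $j\le\mu_c-1\le k-s+b$. So the degree in $n$ is at most $N$, and the exponent of $u$ is at least $-k$. The total degree is at most $\ell+b\le N$. Also $s\le N-1$. Hence \eqref{eq:closed} holds for $n\ge N-1$, and $Q_{-N}(N-1)=0$. The remark after the theorem shows that the range of $n$ is best possible.

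For sufficiency, note that multiplying a statistic by $n$ multiplies its symbol by $n$ and raises its degree by at most one. We use three families, whose symbols follow from \eqref{eq:formula}.
\begin{itemize}
\item The statistic $\binom{\ell(\lambda)}j$ counts a pattern of length $j$ with heights $j,\dots,1,0$. Its symbol is a polynomial in $u$ alone, of degree exactly $j$. So we obtain all $n^au^j$ with $j\ge0$ and $a+j\le N$.
\item For $0\le s<i\le N$, count the blocks of size $i$ whose first $s+1$ elements are consecutive. This pattern has length $i$ and all heights equal to one. Its symbol is $\binom{n-s}{i-s}u^{-i}$. The coefficients $\binom{n-s}{i-s}$ have degrees $1,\dots,i$ and vanish at $n=i-1$. Using also multiples by $n^a$ with $a\le N-i$, we obtain $Q(n)u^{-i}$ for all $Q$ of degree at most $N$ with $Q(i-1)=0$.
\item For $1\le i<N$, count the runs of $i+1$ consecutive integers lying in one block. The symbol is $(n-i)u^{-i}$, which removes the condition $Q(i-1)=0$.
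\end{itemize}
This proves (1).

If $s=0$ throughout, then Theorem \ref{thm:formula} applies for all $n\ge0$ and shows that $(n)_i$ divides $Q_{-i}$. Together with (1), this says that $\sigma_f$ is in the span of
\[
(n)_a\,u^{j-a},\qquad 0\le a,j\le N .
\]
The first family, the second family with $s=0$, and their multiples by powers of $n$ fill this span. The exponential generating function of $(n)_aB_{n+j-a}$ is $x^a(d/dx)^je^{e^x-1}$. The $j$th derivative of $e^{e^x-1}$ is $e^{e^x-1}$ times a polynomial in $e^x$ of degree exactly $j$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rook}]
Sort the sets of links of a given type according to which $x_i$ coincide and to the partition that $\lambda$ induces on the $x_i$. Each class is the set of occurrences of a pattern, so a rook statistic is a statistic. The product of two simple rook statistics is a sum over pairs of sets of links. Sort the pairs by the type of their union and by the way the two sets lie in it. This shows that the product is a rook statistic.

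Now fix a type with finite ends $z_1<\dots<z_k$, of which $k_-$ are right ends. These points cut the doubled line into gaps $0,\dots,k$. Let $c_i$ be the number of links covering gap $i$, so that $c_0,\dots,c_k$ is a path with steps $\pm1$. Call gap $i$ a \emph{rise} if $z_{i+1}$ is a left end and either $i=0$ or $z_i$ is a left end. Call it a \emph{valley} if $z_{i+1}$ is a left end and $z_i$ is a right end. If there are $\rho$ rises and $\nu$ valleys, then $\rho+\nu=k-k_-$.

Let $g_i$ be the number of symbols $x^-$ strictly inside gap $i$. The placements of the ends correspond bijectively to the sequences of integers $g_i\ge0$ with sum $n-k_-$ and with $g_i\ge1$ at each rise. The $x_j$ and $n$ are affine functions of the $g_i$. Put $g_i'=g_i-1$ at rises and $g_i'=g_i$ elsewhere. We may then assume that $Q=\prod_i\binom{g_i'+b_i}{b_i}$.

We count the words containing the links in a given placement. Each link carries a letter, and links which overlap carry different letters. First choose the letters of the links starting at $-\infty$, in $(m)_{c_0}$ ways. Then choose $w_1,w_2,\dots$ in turn. If $x^-$ is the end of a chosen link, $w_x$ is forced. If $x^-$ lies in gap $i$, then $w_x$ must avoid the $c_i$ letters of the links covering it. A link starting at $x^+$ receives the letter $w_x$. So there are $(m)_{c_0}\prod_i(m-c_i)^{g_i}$ words.

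Lemma \ref{lem:res} applies with $n'=n-k_--\rho$ and $E=n+\nu+b$. For all $n\ge0$ it gives
\begin{equation}\label{eq:rookwords}
W_f(n,m)=R(m)\sum_c\sum_{j=0}^{\mu_c-1}a_{c,j}\binom{n+\nu+b}j(m-c)^{n+\nu+b-j},
\end{equation}
where $R(m)=(m)_{c_0}\prod_{i\text{ a rise}}(m-c_i)$. Fix a height $c$ attained by the path, and let $\rho_c$ be the number of rises at that height. We need two facts.

\emph{The polynomial $(m)_c(m-c)^{\rho_c}$ divides $R(m)$.} Let $c_0\le h<c$. The first step of the path from $h$ to $h+1$ starts either at gap $0$ or at a gap entered from below. So there is a rise at height $h$. Hence $(m)_c$ divides $R(m)$, and it is coprime to $(m-c)^{\rho_c}$.

\emph{We have $\mu_c-1\le\nu+\rho_c+b$.} Between two successive visits to height $c$, the path stays above $c$ or stays below $c$. In the first case the earlier visit is a rise at height $c$ or a valley. In the second case there is a valley strictly between the visits. The gaps found in this way are distinct. So there are at most $\nu+\rho_c+1$ visits, which gives the bound.

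By these two facts, each term of \eqref{eq:rookwords} is $(m)_c(m-c)^n$ times a polynomial in $n$ and $m-c$. Lemma \ref{lem:dob} now gives \eqref{eq:closed} for all $n\ge0$, with no negative shifts. The total degree is at most the weight by Theorem \ref{thm:formula}. Finally, the rook statistics $n^a\binom{\ell(\lambda)}j$ with $a+j\le D$ have weight at most $D$, and their symbols span the polynomials of total degree at most $D$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cumulant} and \ref{thm:clt}}\label{sec:proofs2}

We first bound cumulants for random words, and then transfer the bound to symbols.

\subsection{Random words}
The proof of the next lemma is a Mayer expansion. Its first half follows the quasi-factorization method of F\'eray \cite{FerayWDG,Feray}.

\begin{lemma}\label{lem:words}
Fix a positive integer $\alpha$, put $n=\alpha m$, and let $w$ be uniform in $[m]^n$. If $f_1,\dots,f_r$ have weights at most $D_1,\dots,D_r$, then the joint cumulant of $f_1(w),\dots,f_r(w)$ is $O(m^{D_1+\dots+D_r-r+1})$ as $m\to\infty$.
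\end{lemma}

\begin{proof}
By multilinearity we may assume that $f_i$ is simple, with pattern $\uP_i$ and polynomial $Q_i$. A \emph{lettered placement} $\omega$ of a pattern consists of positions respecting $\bC$ and distinct letters for the blocks. Let $I_\omega$ be the indicator that $w$ has this occurrence with these letters. It imposes a separate condition at each position of $[n]$: it either prescribes the letter or bars some letters of $\omega$. We have $f_i=\sum_\omega Q_i(\omega)I_\omega$, with $Q_i(\omega)=O(m^{\deg Q_i})$.

Fix $\omega_1,\dots,\omega_r$. Join $i$ and $i'$ if $\omega_i$ and $\omega_{i'}$ have a letter or a prescribed position in common. This divides $[r]$ into connected \emph{clusters}, numbered $1,\dots,p$. Let $z$ be the number of distinct pairs (position, letter) prescribed. We claim that, uniformly,
\begin{equation}\label{eq:indicator}
\kappa(I_{\omega_1},\dots,I_{\omega_r})=O(m^{-z-p+1}).
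\end{equation}

For $S\subset[r]$ put $F(S)=\E\prod_{i\in S}I_{\omega_i}$. Let $S_j$ be the part of $S$ in cluster $j$, and let $S_J=\bigcup_{j\in J}S_j$. At a position $y$, let $h_j$ be the number of letters barred by members of $S_j$. Different clusters use different letters, so
\[
F(S)=R(S)\prod_jF(S_j),\qquad R(S)=\prod_{y\in[n]}R_y(S).
\]
Here
\[
R_y(S)=\frac{1-\sum_jh_j/m}{\prod_j(1-h_j/m)}\qquad\text{or}\qquad R_y(S)=\frac1{\prod_{j\ne j_0}(1-h_j/m)},
\]
according as $y$ is prescribed by no member of $S$ or by a member of $S_{j_0}$. For $J\subset[p]$ put
\[
L_J(S)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\log R(S_{J'}).
\]
Then $\log R(S)=\sum_JL_J(S)$. The number $L_J(S)$ depends only on $S_J$. It vanishes if $|J|\le1$, or if $S_j=\emptyset$ for some $j\in J$.

Let $|J|\ge2$, and consider the contribution of one position $y$ to $L_J(S)$. The denominators of $R_y$ cancel in the alternating sum. If no member of $S_J$ prescribes $y$, what remains is a $|J|$-fold finite difference of the logarithm near $1$, with steps $O(1/m)$. This is $O(m^{-|J|})$. If a member of $S_{j_0}$ with $j_0\in J$ prescribes $y$, then only the sets $J'\not\ni j_0$ have a numerator, and what remains is a $(|J|-1)$-fold difference. There are $O(1)$ positions of this second kind. Hence $L_J(S)=O(m^{1-|J|})$.

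Now replace $R(S)$ by $\exp\big(\sum_{|J|\ge2}\theta_JL_J(S)\big)$ in the formula
\[
\kappa=\sum_{\pi\in\Pi(r)}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}F(S).
\]
The result is an entire function of the variables $\theta_J$. Since $\prod_{S\in\pi}\prod_jF(S_j)\le m^{-z}$, its coefficient of $\prod_J\theta_J^{a_J}$ is at most
\[
Cm^{-z}\prod_J\frac{(Cm^{1-|J|})^{a_J}}{a_J!}
\]
in absolute value, for a constant $C$.

Suppose that the sets $J$ with $a_J>0$ do not connect $[p]$. After the other $\theta_J$ are set to zero, the modified $F$ factors over a splitting of $[r]$ into two nonempty parts. Its cumulant then vanishes, so this coefficient is zero. For all other coefficients, $\sum_Ja_J(|J|-1)\ge p-1$. Putting every $\theta_J=1$ gives \eqref{eq:indicator}.

It remains to sum over $(\omega_1,\dots,\omega_r)$. These tuples fall into finitely many classes, according to the relative order of their positions and the coincidences among their letters. Attach to a class the graph $\Gamma$ whose vertices are the positions and letters used. Its edges are the $z$ prescribed pairs and the distinct pairs of positions required to be consecutive, say $s$ of them. If $\Gamma$ has $g$ vertices, the class contains $O(m^{g-s})$ tuples.

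The number $g-s-z$ is at most the number of components of $\Gamma$. The graph of $\omega_i$ alone has $\comp(\uP_i)$ components. Gluing these graphs along spanning trees of the clusters lowers the total number of components by $r-p$, and further gluing does not raise it. So
\[
g-s-z\le\sum_i\comp(\uP_i)-(r-p).
\]
By \eqref{eq:indicator}, the class contributes $O(m^{g-s-z-p+1+\sum\deg Q_i})$, which is the required bound.
\end{proof}

\subsection{From words to symbols}

\begin{proof}[Proof of Theorem \ref{thm:cumulant}]
Let $\cO=\Q[\alpha][[1/m]]$. A Laurent polynomial $K(n,u)$ has total degree at most $h$ exactly when $K(\alpha m,m)\in m^h\cO$.

Write each $f^k$ as a combination of the statistics in Theorem \ref{thm:formula}, and define $\sigma_{f^k,c}$ by linearity. Then \eqref{eq:words} holds for $f^k$ when $n$ is large. For $n=\alpha m$ we have $(1-c/m)^n=e^{-c\alpha}\eta_c$, with $\eta_c\in1+m^{-1}\cO$. Introduce a variable $\epsilon$ and put
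\[
Z=\sum_c\epsilon^c\,(m)_c\,\eta_c\sum_{k\ge0}\sigma_{f^k,c}(\alpha m,m-c)\frac{t^k}{k!}.
\]
For a positive integer $\alpha$ and $\epsilon=e^{-\alpha}$, the coefficient of $t^k/k!$ in $Z$ is the expansion of $\E f(w)^k$ in powers of $1/m$. So the coefficients of $\log Z$ are the expansions of the cumulants of $f(w)$.

A polynomial in $(\alpha,\epsilon)$ which vanishes at all the points $(\alpha,e^{-\alpha})$, $\alpha=1,2,\dots$, is zero. Hence Lemma \ref{lem:words} shows that, with $t=\tau m^{1-D}$,
\[
Z=\exp(mG),\qquad G\in\tau\,\cO[\epsilon][[\tau]].
\]
Let $G_0=G|_{\epsilon=0}$. For $c\ge1$, the coefficient of $\epsilon^c$ in $\exp(m(G-G_0))$ lies in $m^c\tau\cO[[\tau]]$. Also $(m)_c\eta_c/m^c$ is a unit of $\cO$. Therefore
\[
\sum_k\sigma_{f^k,c}(\alpha m,m-c)\frac{t^k}{k!}=e^{mG_0}H_c,
\]
where $H_0=1$ and $H_c\in\tau\cO[[\tau]]$ for $c\ge1$.

To the $c$th identity apply the substitution
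\[
m\mapsto m+c,\qquad\alpha\mapsto\frac{\alpha m}{m+c},\qquad\tau\mapsto\tau\Big(1+\frac cm\Big)^{D-1}.
\]
It fixes $\alpha m$ and $t$. It preserves $\cO[[\tau]]$ and is the identity there modulo $1/m$. So it changes $mG_0$ by an element of $\tau\cO[[\tau]]$, and it gives
\[
\sum_k\sigma_{f^k,c}(\alpha m,m)\frac{t^k}{k!}=e^{mG_0}H_c',
\]
again with $H_0'=1$ and $H_c'\in\tau\cO[[\tau]]$ for $c\ge1$. Only finitely many $c$ contribute to each power of $\tau$. Summing over $c$ and taking logarithms,
\begin{equation}\label{eq:transfer}
\sum_{r\ge1}K_r(\alpha m,m)\,m^{-r(D-1)}\frac{\tau^r}{r!}\ \in\ mG_0+\cO[[\tau]].
\end{equation}
This is the degree bound.

For sharpness, let $f$ count the pairs of elements lying in a common block. It has weight one. Its powers involve only patterns with $\bF=\bL=\bA=\bC=\emptyset$, so \eqref{eq:words} gives $\sigma_{f^k}(n,m)=\E f(w)^k$ for all $n$ and all $m\geq 1$. For fixed $n$ and $m\to\infty$,
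\[
\E e^{tf(w)}=1+\binom n2\frac{e^t-1}m+O(m^{-2}).
\]
So every $K_r$ contains the term $n^2/(2u)$, and $n^{D-1}f$ attains the bound.
\end{proof}

\begin{lemma}\label{lem:psi}
The polynomial $\psi$ of Theorem \ref{thm:clt} is zero or has positive leading coefficient.
\end{lemma}

\begin{proof}
By \eqref{eq:transfer}, for each positive integer $\alpha$,
\[
\lim_{m\to\infty}m^{1-2D}\Var f(w)=\psi(\alpha)+\sum_{c\ge1}\psi_c(\alpha)e^{-c\alpha},
\]
a finite sum with polynomials $\psi_c$. The left side is nonnegative. Let $\alpha\to\infty$.
\end{proof}

\subsection{Asymptotic analysis}
Let $U$ be the size of the alphabet in Stam's model, so that $\Pr(U=m)=m^n/(eB_nm!)$. Then $\E U^j=B_{n+j}/B_n$ for $n+j\ge1$. Hence $\E f^k=\E\sigma_{f^k}(n,U)$ for large $n$, and \eqref{eq:defK} gives, for any real $A$,
\begin{equation}\label{eq:mix}
\E(f-A)^k=k!\,[t^k]\ \E\exp\Big((K_1(n,U)-A)t+\sum_{r\ge2}K_r(n,U)\frac{t^r}{r!}\Big).
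\end{equation}

We use two known facts. First, $U$ is distributed as $\ell(\lambda)$ plus an independent Poisson variable of mean one \cite{Stam}. Second, $\ell(\lambda)$ is distributed as a sum of independent Bernoulli variables \cite{Harper}, with mean $\sim n/\log n$ and variance $\sim n/\log^2n$ (see \cite[Section 3.1]{CDKR}).

Put $u_n=\E U$ and $s_n^2=\Var U$. Each cumulant of $U$ of order at least two is $O(s_n^2)$. So the moments of $\xi=(U-u_n)/s_n$ tend to those of the standard normal law. Also $\E(U/u_n)^j\to1$ for all $j\in\Z$, so $U/u_n$ and $u_n/U$ tend to $1$ in every $L^p$, $p<\infty$. With errors measured in all these norms,
\begin{equation}\label{eq:delta}
U^j=u_n^j(1+o(1)),\qquad U^j-u_n^j=j\,u_n^{j-1}s_n(\xi+o(1)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put $\chi=D\phi-\alpha\phi'$. The derivative of $u^D\phi(n/u)$ in $u$ is $u^{D-1}\chi(n/u)$. So $\chi\ne0$ exactly when a term of total degree $D$ in $\sigma_f$ involves $u$. By Lemma \ref{lem:psi}, both summands of $v(\alpha)$ are nonnegative for large $\alpha$. Hence $v=0$ only if $\psi=\chi=0$, which proves the last assertion.

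If $v=0$, then $K_2$ has total degree at most $2D-2$, and $K_1$ is a multiple of $n^D$ plus terms of total degree at most $D-1$. By \eqref{eq:mix}, $\Var f=\E K_2(n,U)+\Var K_1(n,U)$, and (2) follows.

Suppose $v\ne0$. Take $\alpha=n/u_n\sim\log n$, so that $s_n^2\sim u_n/(\alpha+1)$. Put
\[
V=u_n^{2D-1}v(\alpha)=n^{2D-1+o(1)},\qquad A=K_1(n,u_n),
\]
and let $\theta\in[0,1]$ be the limit of $\psi(\alpha)/v(\alpha)$. Apply \eqref{eq:delta} to each monomial of $K_r$. Terms below the top total degree are smaller by a factor $n^{-1+o(1)}$. Each monomial of $\psi(\alpha)$ is $O(v(\alpha))$, and each monomial of $\chi(\alpha)$ is $O(\sqrt{\alpha v(\alpha)})$. Therefore
\[
\frac{K_1(n,U)-A}{\sqrt V}=\pm\sqrt{1-\theta}\,\xi+o(1),\qquad\frac{K_2(n,U)}V=\theta+o(1).
\]
For $r\ge3$ we have $r(D-1)+1<r(D-\frac12)$, so Theorem \ref{thm:cumulant} gives $K_r(n,U)/V^{r/2}=o(1)$. By \eqref{eq:mix}, the $k$th moment of $(f-A)/\sqrt V$ tends to
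\[
k!\,[t^k]\ e^{(1-\theta)t^2/2}e^{\theta t^2/2}=k!\,[t^k]\,e^{t^2/2}.
\]
In particular $\E f=A+o(\sqrt V)$ and $\Var f\sim V$. The method of moments gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patterns}]
By (a), $D:=\comp(\uP)=\ell-s$, and $D\ge1$. By (b), \eqref{eq:formula} has a term with $c=0$, and only this term reaches total degree $D$. Thus $\phi(\alpha)=\sum_{j<\mu_0}a_{0,j}\alpha^j/j!$.

Suppose that some open gap has positive height. Then $a_{0,0}$ is a Taylor coefficient of the product of $(y+c_i)^{-1}$ over such gaps. These coefficients are nonzero, with alternating signs, so $u^D$ occurs in $\sigma_f$.

Otherwise $\bF=\bL=\emptyset$, because gaps $0$ and $k$ are open. The top part of $\sigma_f$ is then $n^{k-s}u^{\ell-k}/(k-s)!$, and $\ell<k$ by (c). In both cases Theorem \ref{thm:clt}(1) applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:cr} and \ref{thm:dim}}\label{sec:proofs3}

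For $d$ and $cr$ there is one more piece of structure: each $K_r$ is at most linear in $n$. We obtain it by putting a transfer operator into Birkhoff normal form. The transfer operators restate the recursions of \cite[Section 4]{CDKR}. The description of Bell numbers as moments of a number operator is due to Katriel \cite{Katriel}.

Let $q=e^t$. On $\Q[x]$ consider the operators
\[
y=1+x,\qquad\delta=1+\partial_x,\qquad H=y\delta,\qquad\cN=x\partial_x=(y-1)(\delta-1).
\]
Then $[\delta,y]=1$. The algebra $\cA$ generated by $y$ and $\delta$ has basis $y^a\delta^b$, and
\[
[H,y^a\delta^b]=(a-b)y^a\delta^b,\qquad y^b\delta^b=(H)_b .
\]
Put $\langle X\rangle=(X1)|_{x=0}$. Let $D_qx^h=(1+q+\dots+q^{h-1})x^{h-1}$, and let
\[
T_d=y\,q^{\cN}\delta,\qquad T_{cr}=y(1+D_q).
\]

For $f=d$ or $cr$ we have $\sum_{\lambda\in\Pi(n)}q^{f(\lambda)}=\langle T_f^n\rangle$. To see this, read $\lambda$ from left to right and let $x^h$ record $h$ unfinished arcs. At each integer one may finish an arc, and then one may start an arc. Each arc passing over the integer adds one to $d$. Finishing the $i$th youngest arc adds $i-1$ to $cr$. Taking $t=0$ gives $\langle H^n\rangle=B_n$.

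\begin{lemma}\label{lem:normal}
For $f=d$ or $cr$ there are $\Omega,\Lambda\in\Q[u][[t]]$, with $\Omega=1+O(t)$, $\Lambda=u+O(t)$ and $\Lambda|_{u=0}=0$, such that
\[
\sum_k\sigma_{f^k}(n,u)\frac{t^k}{k!}=\Omega(u)\Big(\frac{\Lambda(u)}u\Big)^n .
\]
For $f=d$ we have $\Omega(0)=1$ and $\Lambda'(0)=e^{q-1}/q$.
\end{lemma}

\begin{proof}
Put $\cI=y\cA\delta$ for $f=d$ and $\cI=y\cA$ for $f=cr$. Then $T_f=H+\sum_{r\ge1}T_rt^r$ with $T_r\in\cI$. For $cr$ this holds because $(1+q+\dots+q^{h-1})/h\in\Q[h][[t]]$. The space $\cI$ is closed under multiplication and is spanned by monomials $y^a\delta^b$. Those with $a=b$ span $H\Q[H]$.

We solve $T_fV=V\Lambda(H)$ with $V=1+\sum_{r\geq1} V_rt^r$ and $\Lambda=u+\sum_{r\geq1}\Lambda_rt^r$, where $V_r\in\cI$ and $\Lambda_r\in u\Q[u]$. In order $t^r$ the equation says that $[H,V_r]-\Lambda_r(H)$ equals an element of $\cI$ which is already known. Absorb its monomials with $a\ne b$ in $V_r$, and the others in $\Lambda_r$. Thus $T_f^n=V\Lambda(H)^nV^{-1}$.

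Since $y=1$ at $x=0$, and $\delta1=1$, for any operator $X$ we have
\[
\langle y^a\delta^bX\rangle=\langle(H)_bX\rangle,\qquad\langle Xy^a\delta^b\rangle=\langle X(H)_a\rangle .
\]
Replace $y^a\delta^b$ by $(u)_b$ in $V$ and by $(u)_a$ in $V^{-1}$, and let $\Omega(u)$ be the product of the two results. Then $\langle T_f^n\rangle=\langle\Omega(H)\Lambda(H)^n\rangle$. The coefficients of $(\Lambda(u)/u)^n$ are polynomials in $n$ and $u$, and $\langle H^{n+j}\rangle=B_{n+j}$. This proves the formula.

Let $f=d$. Every nonconstant monomial of $V$ and $V^{-1}$ has $a,b\ge1$, so $\Omega(0)=1$. Now let $\cA$ act on $y^u\Q[u][y,y^{-1}]$, with $\delta=d/dy$. Write $Vy^u=y^u\Phi$. Then $\Phi=1$ at $u=0$. The equation $T_dVy^u=\Lambda(u)Vy^u$ becomes
\[
\delta(y^u\Phi)=\Lambda(u)\,q^{-\cN}(y^{u-1}\Phi).
\]
Take the coefficient of $y^{u-1}$, divide by $u$, and put $u=0$. This gives
\[
1=\Lambda'(0)\,[y^{-1}]\,q^{-\cN}y^{-1}.
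\]
Differentiation in $t$ verifies that $q^{\cN}g(y)=e^{(1-q)(y-1)}g(1+q(y-1))$. Hence
\[
q^{-\cN}y^{-1}=q\,e^{(1-1/q)(y-1)}\sum_{i\ge0}(1-q)^iy^{-i-1}.
\]
The coefficient of $y^{-1}$ is the value of the prefactor at $y=1-q$, which is $qe^{1-q}$.
\end{proof}

By Lemma \ref{lem:normal}, for both statistics each $K_r$ lies in $\Q[n,u]$ and has degree at most one in $n$.

\begin{proof}[Proof of Theorem \ref{thm:cr}]
By Theorems \ref{thm:rook} and \ref{thm:cumulant}, the closed expression holds for all $n\ge0$, and $\sigma_{cr^k}$ is a polynomial of total degree $2k$ with top part $(nu/2-5u^2/4)^k$. Every monomial $n^{2k-j}u^j$ with $k\le j\le2k$ occurs in this part.

Since each $K_r$ is at most linear in $n$, the degree of $\sigma_{cr^k}$ in $n$ is at most $k$, and its coefficient of $n^k$ comes from $K_1^k$ alone. That coefficient is $((u+1)/2)^k$, which contains $u^j$ for all $0\le j\le k$.
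\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Part (1) is Lemma \ref{lem:normal} at $u=0$. The top part of $\sigma_{d^k}$ is $(nu-2u^2)^k$, which gives (2) for $j\ge k$.

For $j<k$ we use the first two moments from \cite[Theorem 3.2]{CDKR}, which give
\begin{equation}\label{eq:Kd}
K_1=-2u^2+(n+4)u,\qquad K_2=u^3-7u^2-(4n+3)u+n .
\end{equation}
By (1), $K_3(n,0)=n$. Assign to $n^au^jt^k$ the \emph{excess} $k+j-2a$. As the $K_r$ are at most linear in $n$,
\[
\sum_rK_r\frac{t^r}{r!}=\Big(nut+\frac{nt^2}2\Big)+\Big(\frac{nt^3}6-2nut^2\Big)+\cdots,
\]
where the brackets have excess zero and one, and the omitted terms have excess at least two. So the exponential has no terms of negative excess, which is the upper bound.

If $k=j+2i$, the coefficient of $n^{j+i}u^jt^k$ in the exponential is $1/(j!\,i!\,2^i)\ne0$. If $k=j+2i+1$, it is the coefficient of that monomial in $(nt^3/6-2nut^2)\exp(nut+nt^2/2)$, namely
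\begin{equation}\label{eq:odd}
\frac{i-6j}{3\cdot2^i\,i!\,j!}.
\end{equation}
This vanishes exactly when $i=6j$, that is, when $k=13j+1$.
\end{proof}

\section{More Data}\label{sec:data}

This section checks the results against the tables of \cite[Section 7]{CDKR}.

\subsection{Dimension exponent}
The tabulated third moment, whose symbol has total degree six, reduces to
\[
K_3=-\tfrac53u^4+20u^3+\big(18n+\tfrac{116}3\big)u^2-\big(6n+\tfrac13\big)u+n .
\]
This has total degree four and is linear in $n$, as predicted. Formula \eqref{eq:odd}, multiplied by $k!$, gives the leading coefficients $-20$, $-110$ and $-340$ of $P_{4,1}$, $P_{5,2}$ and $P_{6,3}$, in agreement with the tables.

By Theorem \ref{thm:cumulant} and \eqref{eq:Kd}, the part of $\sigma_{d^k}$ of total degree $2k-1$ is
\[
4ku\,(nu-2u^2)^{k-1}+\binom k2u^3(nu-2u^2)^{k-2}.
\]
Its coefficient of $n^{k-j}u^{k+j-1}$ is $(-1)^{j+1}\binom kj2^{j-3}j(17-j)$. This proves, for all $k$, the formula for the second-order terms observed in \cite[Section 7.1]{CDKR}.

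\subsection{Variances}
For $d$, \eqref{eq:Kd} gives $\phi=\alpha-2$ and $\psi=1$. For $cr$ we have $\phi=\alpha/2-5/4$, and \eqref{eq:K2cr} gives $\psi=(3\alpha-1)/36$. The function $v$ of Theorem \ref{thm:clt} is therefore
\[
\frac{\alpha^2-7\alpha+17}{\alpha+1}\quad\text{for }d,\qquad\frac{3\alpha^2-22\alpha+56}{9(\alpha+1)}\quad\text{for }cr .
\]
These are the rational functions found by the saddle point method in \cite[Theorems 3.3 and 3.5]{CDKR}.

\end{document}
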